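\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\hs}{\mathcal H}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Greedy Rank-One Decomposition]{Greedy Rank-One Decomposition of Operators and Frames with Prescribed Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{frames, positive operators, rank-one decomposition, essential norm, greedy algorithm}
\subjclass[2020]{Primary 42C15; Secondary 47B65}

\begin{abstract}
Let $B$ be a non-compact positive operator on a separable real or complex Hilbert space, and let $\{c_i\}$ be a non-summable sequence of positive numbers whose supremum is below the essential norm of $B$. Kornelson and Larson proved that $B=\sum_i c_iP_i$ in the strong operator topology for suitable rank-one projections $P_i$. For invertible $B$, this gives a frame with frame operator $B$ and vector norms $\{\sqrt{c_i}\}$. We give a short proof from first principles. The terms $c_iP_i$ are subtracted in their given order by a single greedy rule, and the convexity of the set $\{x: x\otimes x\le R\}$ shows that nothing is left over.

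The argument uses no finite-dimensional decomposition, no splitting of the operator and no partition of the sequence. A brief, separate proof of the finite-rank theorem of Kornelson and Larson is also included.
\end{abstract}

\maketitle

\section*{Introduction}

Which sequences of norms can a frame have, once its frame operator is fixed? This question has been studied in \cite{AMRS}, \cite{CL}, \cite{DFK} and \cite{KL}, among other places. It amounts to asking how a positive operator can be split into rank-one pieces of given sizes, and in that form it is closely tied to the theory of diagonals of operators. Our purpose is to give a simpler proof of the main existence theorem of Kornelson and Larson \cite{KL}.

In what follows $\hs$ is a separable Hilbert space over the real or complex numbers, and operators are bounded. Positive operators are understood to be self-adjoint. For $x\in\hs$ we write $x\otimes x$ for the operator $h\mapsto\langle h,x\rangle x$. If $x\neq0$, it equals $\|x\|^2$ times the projection onto the span of $x$. The \textit{essential norm} $\|B\|_{\ess}$ is the distance from $B$ to the compact operators.

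A family $\{x_i\}$ in $\hs$ is a \textit{frame} when $\sum_i|\langle h,x_i\rangle|^2$ lies between two fixed positive multiples of $\|h\|^2$ for all $h$. Equivalently, the series
\begin{equation}\label{op}
S=\sum_i x_i\otimes x_i
\end{equation}
converges in the strong operator topology (SOT) to an invertible operator, the \textit{frame operator}.

For operators of finite rank, the possible norms are described by majorization \cite{CL}, \cite{KL}. This is a form of the Schur--Horn theorem \cite{Horn}. In Section \ref{one} we include a short proof for completeness. It is a variant of the classical argument, and it plays no part in what follows.

Section \ref{two} treats the main theorem: if $\sum_ic_i=\infty$ and $\sup_ic_i<\|B\|_{\ess}$, then the positive operator $B$ is an SOT sum $\sum_i c_iP_i$ with rank-one projections $P_i$. The proof in \cite{KL} first decomposes the identity by applying the finite-rank theorem to a chain of overlapping blocks. It then refines a theorem of Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFK} to write a multiple of $B$ as a sum of projections of infinite rank, and distributes the $c_i$ among these. Antezana, Massey, Ruiz and Stojanoff \cite{AMRS} later relaxed the hypothesis on $\{c_i\}$. Kaftal and Larson \cite[Section 2]{KaL} derived another extension from their generalization of Kadison's carpenter's theorem \cite{Kad} and the description of sums of projections in \cite{KNZ}.

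The most direct earlier route that we know, and the closest to ours, is through the work of M\"uller and Tomilov on diagonals. In the complex case the theorem follows by applying \cite[Theorem 1.1]{MT} to $B\oplus0$, finding an orthonormal basis with diagonal $\{c_i\}$, and mapping this basis into $\hs$ by $B^{1/2}\oplus 0$. Their proof uses the fact that interior points of the essential numerical range are attained exactly on every subspace of finite codimension. It partitions the indices into infinitely many sets with divergent sums, one for each vector of a total sequence. It then builds the basis inductively, maintaining an exponential estimate for the distance from each of these vectors to the span constructed so far.

Our proof needs none of these steps. At each stage we subtract a term $c_iP_i$ which keeps the remainder positive and is nearly as large as possible in one fixed auxiliary norm. If a nonzero operator survived, a convex combination would provide a uniformly large choice at every stage, and more than $B$ would have been removed. The only facts used from operator theory are the existence of positive square roots and the strong convergence of bounded monotone sequences.

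Some of the ingredients have precedents. The idea of combining a vector that one wants to capture with a vector supplied by the essential numerical range appears in \cite{Bou} and \cite{MT}. Choosing within a constant factor of the best is the weak greedy principle of approximation theory \cite{Tem}. Repeated subtraction of rank-one operators within the positive cone is used in \cite{KL} in finite dimensions, and by Tian \cite{Tian} to produce Parseval frames. We have not found the selection rule and convergence argument of Section \ref{two} in the literature.

\section{Finite Dimensions}\label{one}

We use the transfers of Hardy, Littlewood and P\'olya \cite{HLP}, realized by plane rotations as in Chan and Li \cite{CLi}. An extremal choice takes the place of the usual induction.

\begin{lemma}\label{rot}
Let $x,y\in\hs$ and $0\le\delta\le\|x\|^2-\|y\|^2$. There are $x',y'$ in the span of $x$ and $y$ with $\|x'\|^2=\|x\|^2-\delta$, $\|y'\|^2=\|y\|^2+\delta$ and
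$$x'\otimes x'+y'\otimes y'=x\otimes x+y\otimes y.$$
\end{lemma}

\begin{proof}
The vectors $x'=x\cos\theta+y\sin\theta$ and $y'=-x\sin\theta+y\cos\theta$ satisfy the displayed identity for every $\theta$, and $\|x'\|^2+\|y'\|^2$ is constant. As $\theta$ runs from $0$ to $\pi/2$, the number $\|x'\|^2$ passes continuously from $\|x\|^2$ to $\|y\|^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{KL}}]\label{finite}
Suppose that $B$ is positive of rank $n$, and list its nonzero eigenvalues as $b_1\ge\dots\ge b_n$. Let $k\ge n$, and let $c_1\ge\dots\ge c_k>0$ have sum $\tr B$. Then $B=\sum_{i=1}^kc_iP_i$ for some rank-one projections $P_i$ if and only if
\begin{equation}\label{maj}
c_1+\dots+c_p\le b_1+\dots+b_p\qquad(1\le p\le n-1).
\end{equation}
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n$ be corresponding orthonormal eigenvectors, and assume \eqref{maj}. Consider all $k$-tuples $(x_i)$ in the range of $B$ such that $\sum_ix_i\otimes x_i=B$ and
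$$d_p:=\sum_{i\le p}\left(\|x_i\|^2-c_i\right)\ge0\qquad(1\le p\le k).$$
Taking traces gives $d_k=0$. These tuples form a compact set, which contains $(\sqrt{b_1}e_1,\dots,\sqrt{b_n}e_n,0,\dots,0)$. Choose one that minimizes $\sum_pd_p$.

Suppose that some $d_p$ is positive. Let $i$ be the first index with $d_i>0$, and let $j$ be the first index after $i$ with $d_j=0$. Then $\|x_i\|^2>c_i\ge c_j>\|x_j\|^2$. Applying Lemma \ref{rot} to $x_i,x_j$ with a small $\delta>0$ lowers the positive numbers $d_i,\dots,d_{j-1}$ by $\delta$ and changes no other $d_p$. This contradicts minimality. Hence $\|x_i\|^2=c_i$ for all $i$, and we take $P_i=c_i^{-1}x_i\otimes x_i$.

For the converse, let $Q$ project onto the span of the ranges of $P_1,\dots,P_p$. The numbers $q_j=\|Qe_j\|^2$ lie in $[0,1]$ and have sum at most $p$, so
\[
\sum_{i\le p}c_i\le\tr(QBQ)=\sum_{j\le n}b_jq_j\le pb_p+\sum_{j\le n}(b_j-b_p)q_j\le\sum_{j\le p}b_j.\qedhere
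\]
\end{proof}

\begin{remark}
When $B$ is invertible, \eqref{op} shows that \eqref{maj} is exactly the condition for a frame with frame operator $B$ and norms $\sqrt{c_1},\dots,\sqrt{c_k}$ to exist.
\end{remark}

\section{Infinite Dimensions}\label{two}

From now on $\hs$ is infinite dimensional. We prove the following theorem under its original hypotheses. In particular, $B$ need not be invertible or diagonalizable, and the $c_i$ may come in any order.

\begin{theorem}[{\cite[Theorem 6]{KL}}]\label{main}
Let $B$ be a non-compact positive operator on $\hs$. Suppose that the positive numbers $c_1,c_2,\dots$ satisfy $\sum_ic_i=\infty$ and $\sup_ic_i<\|B\|_{\ess}$. Then there are rank-one projections $P_i$ with
$$B=\sum_{i=1}^\infty c_iP_i\qquad\text{in the SOT.}$$
\end{theorem}

\begin{example}\label{ex}
Equality cannot be allowed in the condition on the supremum. Take $B=I$, $c_{2j}=1$ and $c_{2j-1}=3^{-j}$. If $I=\sum_ic_iP_i$, then the $P_{2j}$ are mutually orthogonal. So $I-\sum_jP_{2j}$ is a projection of trace $\sum_j3^{-j}=\frac12$, which is impossible. This is an instance of Kadison's integrality obstruction \cite{Kad}.
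\end{example}

For a positive operator $R$, the vectors that can be subtracted from $R$ form the set
$$K(R)=\{x\in\hs:\ x\otimes x\le R\}.$$
The proof rests on the following standard properties of this set.

\begin{lemma}\label{K}
The set $K(R)$ is convex, $K(R)=-K(R)$, and
$$\sup\{\|x\|:x\in K(R)\}=\|R\|^{1/2}.$$
\end{lemma}

\begin{proof}
A vector $x$ lies in $K(R)$ exactly when $|\langle h,x\rangle|\le\|R^{1/2}h\|$ for all $h$. This gives convexity and symmetry, and the choice $h=x$ gives $\|x\|\le\|R^{1/2}\|=\|R\|^{1/2}$. By the Cauchy--Schwarz inequality, $R^{1/2}w\in K(R)$ whenever $\|w\|\le1$, so this bound is the supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale so that $\|B\|=1$. Then $K(R)$ lies in the unit ball whenever $0\le R\le B$. Fix an orthonormal basis $\{e_j\}_{j\ge1}$, and define a norm $\|\cdot\|_0\le\|\cdot\|$ by
$$\|x\|_0^2=\sum_{j=1}^\infty2^{-j}|\langle x,e_j\rangle|^2.$$

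\smallskip\noindent\textit{The construction.}
Put $R_1=B$. Suppose that $0\le R_i\le B$ and that $B-R_i$ has finite rank. Then $\|R_i\|\ge\|B\|_{\ess}>c_i$, so by Lemma \ref{K} the set
$$L_i=\{z\in K(R_i):\ \|z\|^2\ge c_i\}$$
is not empty. Choose $z_i\in L_i$ with
\begin{equation}\label{greedy}
\|z\|_0\le2\|z_i\|_0\qquad\text{for all }z\in L_i,
\end{equation}
and let $P_i$ be the projection onto the span of $z_i$. Since $c_iP_i\le z_i\otimes z_i\le R_i$, we may continue with $R_{i+1}=R_i-c_iP_i\ge0$.

The $R_i$ decrease, so they converge strongly to a positive operator $R$, and $B=\sum_ic_iP_i+R$. As $z_i\otimes z_i\le P_i$, we have $\sum_ic_i|\langle z_i,e_j\rangle|^2\le\langle Be_j,e_j\rangle\le1$ for each $j$. Therefore
\begin{equation}\label{budget}
\sum_{i=1}^\infty c_i\|z_i\|_0^2\le1.
\end{equation}
Because $\sum_ic_i=\infty$, it follows that $\inf_i\|z_i\|_0=0$.

\smallskip\noindent\textit{Nothing is left over.}
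Fix $\eps\in(0,1)$ with $\sqrt{c_i}+2\eps<\|B\|_{\ess}^{1/2}$ for all $i$, and let $v\in K(R)$. For any $i$, Lemma \ref{K} gives $y\in K(R_i)$ with $\|y\|>\sqrt{c_i}+2\eps$. Also $v\in K(R_i)$, since $R\le R_i$. By convexity and symmetry, the two vectors
$$z^\pm=(1-\eps)y\pm\eps v$$
belong to $K(R_i)$. They are within $2\eps$ of $y$, so they belong to $L_i$. Now \eqref{greedy} gives
$$2\eps\|v\|_0=\|z^+-z^-\|_0\le4\|z_i\|_0.$$
Taking the infimum over $i$, we get $v=0$. Thus $K(R)=\{0\}$, and $R=0$ by Lemma \ref{K}.
\end{proof}

The construction did not use the gap between $\sup_ic_i$ and $\|B\|_{\ess}$. With a more careful choice of $z^\pm$, the same rule is seen to succeed under the weaker condition of M\"uller and Tomilov. For complex $\hs$ the next statement is a consequence of \cite[Theorem 1.1]{MT}. It is not needed for Theorem \ref{main}, and we record it to show the reach of the method.

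\begin{proposition}\label{blaschke}
Let $B$ be positive and $m=\|B\|_{\ess}$. If $0<c_i<m$ for all $i$ and $\sum_ic_i(m-c_i)=\infty$, then $B=\sum_ic_iP_i$ in the SOT for some rank-one projections $P_i$.
\end{proposition}

\begin{proof}
Assume $\|B\|=1$, so that $m\le1$, and carry out the construction above. Fix $v\in K(R)$ and an index $i$. Put $t=(m-c_i)/2$ and $A=R_i-v\otimes v\ge0$, and let $Q$ be the projection onto $\{A^{1/2}v\}^\perp$. The operator $A^{1/2}QA^{1/2}$ is a finite-rank perturbation of $B$, so $\|A^{1/2}Q\|^2\ge m$. Choose a unit vector $w$ such that $y=A^{1/2}Qw$ has $\|y\|^2>m-t$. Then $y\perp v$ and $y\in K(A)$, so $y\otimes y+v\otimes v\le R_i$.

By the Cauchy--Schwarz inequality, the vectors $z^\pm=\sqrt{1-t}\,y\pm\sqrt t\,v$ satisfy $z^\pm\otimes z^\pm\le y\otimes y+v\otimes v$. Moreover $\|z^\pm\|^2\ge(1-t)(m-t)\ge m-2t=c_i$. Hence $z^\pm\in L_i$, and \eqref{greedy} gives $2\sqrt t\,\|v\|_0\le4\|z_i\|_0$. Combining this with \eqref{budget}, we obtain
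$$\|v\|_0^2\sum_ic_i(m-c_i)\le8.$$
So $v=0$, and $R=0$ as before.
\end{proof}

\begin{remark}
For $B=I$, the condition $\sum_ic_i(1-c_i)=\infty$ is the divergent case of Kadison's theorem \cite{Kad}. Proposition 7 in the arXiv version of \cite{KL} assumes only that $0<c_i\le1$ and $\sum_ic_i=\sum_i(1-c_i)=\infty$, and Example \ref{ex} shows that this is not enough. That proposition is applied there only with $\sup_ic_i<1$, where its conclusion is correct.
\end{remark}

We close by translating Theorem \ref{main} into the language of frames.

\begin{corollary}[cf.\ {\cite[Corollary 12]{KL}}]
Let $B$ be a positive invertible operator on $\hs$, and let $a_i>0$ satisfy $\sum_ia_i^2=\infty$ and $\sup_ia_i^2<\|B\|_{\ess}$. Then $B$ is the frame operator of a frame $\{x_i\}$ with $\|x_i\|=a_i$ for every $i$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $c_i=a_i^2$, and take $x_i$ of norm $a_i$ in the range of $P_i$. Then $\sum_ix_i\otimes x_i=B$, and the claim follows from \eqref{op}.
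\end{proof}

\end{document}
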